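\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CFK}{{\rm CFK}^\infty}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\del}{\partial}

\title{A note on $\nu^+$ for differences of L-space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Bodn\'ar, Celoria, and Golla for $\nu^+(K\#\overline L)$, where $K$ and $L$ are algebraic knots or, more generally, L-space knots.
After a subdivision, the staircases of $K$ and $L$ become the same chain complex, and $\nu^+$ is read off from the identity map.
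\end{abstract}

\maketitle

\section{Introduction}

Two knots $K$ and $L$ cobound a smooth, connected, oriented surface of genus $g$ in $S^3\times[0,1]$ exactly when $K\#\overline L$ bounds such a surface in the 4--ball; here $\overline L$ is the reversed mirror of $L$.
The invariant $\nu^+$ of Hom and Wu \cite{HomWu} is at most the slice genus, so every such cobordism has genus at least $\nu^+(K\#\overline L)$.

Bodn\'ar, Celoria, and Golla computed this bound for \emph{algebraic knots}, the links of irreducible plane curve singularities, and applied it to deformations of singularities.
Write $\Gamma_K(0)<\Gamma_K(1)<\cdots$ for the elements of the semigroup of the singularity with link $K$, and $g(K)$ for the genus of $K$.

\begin{thm}[{\cite[Theorem 1.1]{BCG}}]\label{t:algebraic}
Any two algebraic knots $K$ and $L$ satisfy
\[
\nu^+(K\#\overline{L}) = \max\Big\{g(K)-g(L) + \max_{n\ge 0}\{\Gamma_L(n) - \Gamma_K(n)\},\,0\Big\}.
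\]
\end{thm}

They proved the same formula for all L-space knots, and this note gives a simpler proof in that generality (Theorem~\ref{t:Lspace}).

The knot Floer complex of an L-space knot is a staircase, and the problem is to compare two staircases whose corners do not match up.
In \cite{BCG} one of them is replaced by Krcatovich's reduced complex \cite{Krcat}. His connected sum theorem then yields a maximum over the corners of the other, and a second argument converts this into the formula above.
Later work uses complexes over a polynomial ring in two variables.
In that setting Borodzik, Liu, and Zemke \cite[Section 4]{BLZ} compute the invariants $V_s$ of certain products of positive and negative staircases.
Chen, Zemke, and Zhou regard staircases as free resolutions of monomial ideals, and obtain maps between them by lifting inclusions of ideals (see \cite[Lemmas 5.5 and 5.6]{CZZ1} and \cite[Section 10]{CZZ2}). The formula can also be extracted from their description.

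Here we cut the horizontal segments of both staircases into unit steps.
The two complexes then have the same basis, the same differential, and the same algebraic filtration; only the Alexander filtrations differ.
The cycle that computes $\nu^+(K\#\overline L)$ is the \emph{identity map}, and the $n$--th term in the formula is its filtration shift on the $n$--th step.
There is no reduced complex or resolution to set up, no map to construct, and no conversion from corners to semigroup elements.
Besides the definition of $\nu^+$, we use only the standard descriptions of $\CFK$ for connected sums, mirrors, and L-space knots.

Replacing the identity by a translation recovers the formula of \cite[Remark 3.3]{BCG} for all the invariants $V_s$, in the following form.

\begin{prop}\label{p:V}
Let $K$ and $L$ be L-space knots, and let $m,s\ge0$ be integers. Then $V_s(K\#\overline L)\le m$ if and only if
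\[
s\ge g(K)-g(L)+\max_{n\ge0}\{\Gamma_L(n)-\Gamma_K(n+m)\}.
\]
\end{prop}

Several ingredients are borrowed.
The dictionary between semigroups and staircases is due to Borodzik and Livingston \cite{BL}.
The interpretation of $\nu^+$ through filtered maps is standard; see Hom \cite{Hom} and Sato \cite{Sato}.
Krcatovich's complex already has one generator for each element of the semigroup, and fixing a cell complex while varying its weights is familiar from N\'emethi's lattice cohomology \cite{Nemethi}.
The step we have not found elsewhere is to use one subdivision for both knots, so that the identity is optimal.

\subsection{Organisation of the paper}
Section~\ref{s:prelim} states the results we quote and introduces the subdivided staircase.
Section~\ref{s:nu} contains the proofs of Theorem~\ref{t:algebraic} and Proposition~\ref{p:V}.

\section{Semigroups and knot Floer homology}\label{s:prelim}

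\subsection{Algebraic knots and L-space knots}\label{ss:semigroups}

Let $\N=\{0,1,\dots\}$, and let $K$ be an \emph{L-space knot}, that is, a knot in $S^3$ with a positive L-space surgery.
By \cite{OSlens}, its Alexander polynomial can be normalised as
\[
\Delta_K(t)=\sum_{k=0}^{2r}(-1)^kt^{\alpha_k},\qquad 0=\alpha_0<\alpha_1<\dots<\alpha_{2r}=2g(K).
\]
Therefore $\Delta_K(t)/(1-t)=\sum_{\gamma\in\Gamma_K}t^\gamma$, where
\[
\Gamma_K=\N\cap\big([\alpha_0,\alpha_1)\cup[\alpha_2,\alpha_3)\cup\dots\cup[\alpha_{2r},\infty)\big).
\]
The \emph{enumerating function} of $K$ lists this set in increasing order: $0=\Gamma_K(0)<\Gamma_K(1)<\cdots$.
Remark~\ref{r:definition} checks that this agrees with the definition in \cite{BCG}.

Every algebraic knot is an L-space knot \cite{Hedden}, and in that case $\Gamma_K$ is the semigroup of the singularity (see \cite{CDG} or \cite[Section 2.2]{BL}).

\subsection{Knot Floer complexes and concordance invariants}

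Let $\F=\Z/2\Z$ and $\Lambda=\F[U,U^{-1}]$.
Our complexes are graded and have a finite homogeneous basis over $\Lambda$.
Each basis element has a \emph{position} $(i,j)\in\Z^2$, which records its algebraic and Alexander filtration levels.
Multiplication by $U$ lowers the degree by 2 and both coordinates by 1.
The $U$--translates of basis elements that lie in a quadrant span, over $\F$, a subcomplex $C\{i\le a,\,j\le b\}$.
We write $\simeq$ for graded, bifiltered homotopy equivalence over $\Lambda$.

A knot $J$ determines such a complex $C=\CFK(J)$ up to $\simeq$, and $H_*(C)\cong\Lambda$ with $H_0(C)=\F$ \cite{OSknots}.
Call a cycle \emph{essential} if it represents the non-zero element of $H_0(C)$.
We use one definition and two theorems.

\begin{enumerate}
\item[(A)] \emph{The invariants} (\cite{NiWu, HomWu}; see also \cite{Hom}).
For $s\in\N$, the number $V_s(J)$ is the least $m\in\N$ such that $C\{i\le m,\,j\le m+s\}$ contains an essential cycle.
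Equivalently, after multiplying by $U^m$, the top degree in which $H_*(C\{i\le0,\,j\le s\})\to H_*(C)$ is non-zero is $-2V_s(J)$.
The number $\nu^+(J)$ is the least $s\in\N$ with $V_s(J)=0$.

\item[(B)] \emph{Sums and mirrors} (\cite[Theorem 7.1 and Proposition 3.7]{OSknots}; see also \cite[Section 2]{OSS}).
If $\CFK(K)\simeq C$ and $\CFK(L)\simeq D$, then
\[
\CFK(K\#\overline L)\simeq C\otimes_\Lambda D^*=\Hom_\Lambda(D,C).
\]
The differential is $f\mapsto\del f+f\del$. For basis elements $c$ and $d$, the position of $c\otimes d^*$ is that of $c$ minus that of $d$, and likewise for the degree.

\item[(C)] \emph{Staircases} (\cite[Theorem 1.2]{OSlens}; for this form see \cite[Theorem 2.10]{OSS} and \cite[Section 4.1]{BL}).
Given an L-space knot $K$, draw a path from $(0,g(K))$ with unit steps numbered $0,1,2,\dots$, where a step goes right if its number is in $\Gamma_K$, and down otherwise.
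Place a generator $z_k$ at the point reached after $\alpha_k$ steps, for $0\le k\le 2r$.
Give $z_{2k}$ degree 0 and $z_{2k+1}$ degree 1, and set $\del z_{2k}=0$ and $\del z_{2k+1}=z_{2k}+z_{2k+2}$.
The resulting complex $S_K$ over $\Lambda$ satisfies $S_K\simeq\CFK(K)$.
\end{enumerate}

In (C), the generators $z_{2k}$ and $z_{2k+1}$ are the left and right ends of a maximal horizontal segment of the path. The last segment is infinite and has only its left end $z_{2r}$.

\subsection{Subdivided staircases}

For an L-space knot $K$, set
\[
h_K(n)=g(K)+n-\Gamma_K(n).
\]
Step number $\Gamma_K(n)$ of the path comes after $n$ horizontal and $\Gamma_K(n)-n$ vertical steps, so it runs from $(n,h_K(n))$ to $(n+1,h_K(n))$.
In particular, $h_K$ is non-increasing and eventually constant.

Choose any $N\in\N$ such that $h_K$ is constant on $[N,\infty)$.
Let $P$ be the cellular chain complex of the interval $[0,N]$ with coefficients in $\Lambda$.
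It has vertices $x_0,\dots,x_N$ in degree 0 and edges $y_0,\dots,y_{N-1}$ in degree 1, with
\[
\del x_n=0,\qquad \del y_n=x_n+x_{n+1}.
\]
Every $x_n$ represents the non-zero element of $H_0(P)=\F$.
Let $P_K$ be the complex $P$ with
\[
x_n\ \text{ at }\ (n,h_K(n)),\qquad y_n\ \text{ at }\ (n+1,h_K(n)).
\]
The differential is filtered because $h_K$ is non-increasing.
Only the $j$--coordinates depend on $K$.

\begin{lemma}\label{l:model}
$P_K\simeq\CFK(K)$.
\end{lemma}

\begin{proof}
Split $\{0,\dots,N\}$ into the maximal intervals $\{p,\dots,q\}$ on which $h_K$ is constant; these correspond to the maximal horizontal segments of the path.
In each interval, replace $x_{n+1}$ by $\del y_n=x_n+x_{n+1}$ for $p\le n<q$ and, if $q<N$, replace $y_q$ by $y_p+\dots+y_q$.
This adds to a basis element only elements to its left in the same row, so the change of basis and its inverse are both filtered.

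In the new basis, each pair $y_n\mapsto\del y_n$ with $p\le n<q$ is a direct summand whose two generators have the same position. It is therefore contractible by a filtered homotopy.
Discarding these pairs leaves $x_p$ at the left end of each segment and $y_p+\dots+y_q$ at the right end of each finite segment, with
$\del(y_p+\dots+y_q)=x_p+x_{q+1}$.
This is the complex $S_K$ of (C).
\end{proof}

\subsection{An example}

Take $K=T_{3,7}$ and $L=T_{4,5}$, the pair of genus-6 knots considered in \cite[Section 2.4]{BCG}.
Their staircases have 9 and 7 generators.
With $N=6$, both become the chain complex of $[0,6]$, with the following heights.
\[
\begin{array}{c|rrrrrrr}
n & 0&1&2&3&4&5&6\\ \hline
\Gamma_K(n) & 0&3&6&7&9&10&12\\
\Gamma_L(n) & 0&4&5&8&9&10&12\\ \hline
h_K(n) & 6&4&2&2&1&1&0\\
h_L(n) & 6&3&3&1&1&1&0
\end{array}
\]
The largest increase in height under the identity $P_L\to P_K$ is 1, attained at $n=1,3$. In the other direction it is also 1, attained at $n=2$.
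The argument below thus gives $\nu^+(K\#\overline L)=\nu^+(L\#\overline K)=1$.

\section{Computing $\nu^+$}\label{s:nu}

By Section~\ref{ss:semigroups}, Theorem~\ref{t:algebraic} is a special case of the next statement.

\begin{thm}[{\cite[Theorem 3.1]{BCG}}]\label{t:Lspace}
Any two L-space knots $K$ and $L$ satisfy $\nu^+(K\#\overline L)=\max\{M,0\}$, where
\[
M=g(K)-g(L)+\max_{n\ge0}\{\Gamma_L(n)-\Gamma_K(n)\}.
\]
\end{thm}

\begin{proof}
Choose one $N$ such that both $h_K$ and $h_L$ are constant on $[N,\infty)$. Then
\[
M=\max_{0\le n\le N}\{h_K(n)-h_L(n)\}.
\]
By (B) and Lemma~\ref{l:model}, $\CFK(K\#\overline L)\simeq\Hom_\Lambda(P_L,P_K)$.
The group $H_0=\F$ of this complex consists of the homotopy classes of degree-preserving chain maps $P\to P$. Its non-zero element is the class of the identity, since $H_*(P)\ne0$.
By (A), then, $\nu^+(K\#\overline L)$ is the least $s\in\N$ for which some map $f\colon P_L\to P_K$ in this class does not raise $i$ and raises $j$ by at most $s$.

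The identity preserves $i$, and it changes the $j$--coordinate of $x_n$ and of $y_n$ by $h_K(n)-h_L(n)\le M$.
Hence $\nu^+(K\#\overline L)\le\max\{M,0\}$.

Conversely, take any such $s$ and $f$, and let $0\le n\le N$.
The chain $f(x_n)$ has degree 0 and is homologous to $x_n$, so it is a non-empty sum of vertices.
Let $x_k$ be one of them.
The condition on $i$ gives $k\le n$, and the condition on $j$ gives $h_K(k)\le h_L(n)+s$.
As $h_K$ is non-increasing,
\[
h_K(n)\le h_K(k)\le h_L(n)+s.
\]
This holds for every $n$, so $s\ge\max\{M,0\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:V}]
With $N$ as above, the inequality in the statement says that
\begin{equation}\label{e:shift}
h_K(n+m)\le h_L(n)+m+s\qquad\text{for }0\le n\le N.
\end{equation}
By (A), $V_s(K\#\overline L)\le m$ if and only if some essential $f\colon P_L\to P_K$ raises $i$ by at most $m$ and $j$ by at most $m+s$.

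Set $x_k=x_N$ and $y_k=0$ for $k\ge N$, so that $\del y_k=x_k+x_{k+1}$ for all $k\in\N$.
The translation $x_n\mapsto x_{n+m}$, $y_n\mapsto y_{n+m}$ is then a chain map. It is non-zero on homology, hence essential.
It raises $i$ by at most $m$ and, if \eqref{e:shift} holds, it raises $j$ by at most $m+s$.

Conversely, given $f$, pick a vertex $x_k$ with $k\le N$ that occurs in $f(x_n)$. Then $k\le n+m$, so $h_K(n+m)\le h_K(k)\le h_L(n)+m+s$.
\end{proof}

\begin{rmk}\label{r:definition}
For a general L-space knot, \cite{BCG} defines the enumerating function as $n\mapsto g(K)-A(U^nx)$, where $\F[U]x$ is the reduced complex of $K$ and $A$ is the Alexander level.
The reduced complex has zero differential and is $j$--filtered homotopy equivalent to $\CFK(K)\{i\le0\}$.
So $A(U^nx)$ is the least $j$--level of a homologically non-trivial cycle of degree $-2n$ in $P_K\{i\le0\}$.
Taking $N\ge n$, the chains of that degree are spanned by the non-trivial cycles $U^nx_0,\dots,U^nx_n$, and the least level is $h_K(n)-n=g(K)-\Gamma_K(n)$.
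The two definitions therefore agree.
\end{rmk}

\end{document}
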